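\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand\cw{{\mathcal W}}
\newcommand\cm{{\mathcal M}}
\newcommand\co{{\mathcal O}}
\newcommand\cu{{\mathcal U}}
\newcommand\cs{{\mathcal S}}
\newcommand\cb{{\mathcal B}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fsl{{\mathfrak{sl}}}
\newcommand\C{{\mathbb C}}
\newcommand\PP{{\mathbb P}}

\begin{document}

\title[On the holonomy of Picard bundles]{On the holonomy of Picard bundles
over moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

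\begin{abstract}
Let $\cm_\xi$ be the moduli space of stable bundles of coprime rank and degree
with fixed determinant on a curve $X$ of genus $g\geq 2$, and let $\cu$ be the
Poincar\'e bundle. To a stable bundle $E$ on $X$ and a Schur functor
$S^\lambda$ we attach the Picard bundle $\cw_\lambda(E)$, the direct image of
$E\otimes S^\lambda\cu$ on $\cm_\xi$. We prove that if the slope of $E$ exceeds
an explicit bound, then $\cw_\lambda(E)$ is stable and its holonomy group
contains the special linear group. Moreover, the holonomy groups of distinct
Picard bundles and of the restrictions $\cu_x$, $x\in X$, are independent up to
scalars. It follows that every tensor product of Schur functors of distinct
bundles of these two kinds is stable.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $X$ is a smooth connected complex projective curve of genus
$g\geq 2$. Fix coprime integers $n\geq 2$ and $d$, and a line bundle $\xi$ of
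degree $d$. The stable bundles of rank $n$ and determinant $\xi$ form a smooth,
simply connected projective variety $\cm_\xi$, whose Picard group is generated
by an ample class $\Theta$ (see \cite{Ra}, \cite{AB}). Stability on $\cm_\xi$
will mean slope stability with respect to $\Theta$. We choose a Poincar\'e
bundle $\cu$ on $X\times\cm_\xi$.

Two kinds of bundles on $\cm_\xi$ arise directly from $\cu$. The first are its
restrictions $\cu_x$ to $\{x\}\times \cm_\xi$. The second are the direct images
$$\cw_\lambda(E)=p_{2*}(p_1^*E\otimes S^\lambda\cu),$$
where $E$ is a stable bundle of large slope on $X$ and $S^\lambda$ is the Schur
functor of a non-zero partition $\lambda$ with at most $n-1$ parts. We call all
of these Picard bundles. The \emph{classical} ones are those with
$\lambda=(1)$ and $E$ a line bundle.

The stability of Picard bundles is due to Kempf \cite{Ke} and to Ein and
Lazarsfeld \cite{EL} on the Jacobian, and to Li \cite{Li} on the moduli space
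with varying determinant. On $\cm_\xi$, Brambila-Paz, G\'omez-Gonz\'alez and
Pioli \cite{BGP} used Prym varieties to show that the classical Picard bundle
is simple for large $d$, and stable when $n=g=2$. Biswas, Brambila-Paz, G\'omez
and Newstead \cite{BBGN} then proved its stability in general. Results for
$\lambda=(1)$ and $E$ of higher rank are collected and extended in \cite{BBN}.
Lange and Newstead \cite{LN} showed that for $g\geq 3$ the bundles $\cu_x$ are
stable and pairwise non-isomorphic. Recently Wang and Wen \cite{WW} considered
other representations, for any reductive group. For $g\ge3$ they prove the
stability of the first cohomology sheaf of the untwisted associated bundle,
provided that the representation is irreducible, trivial on the centre, and has
highest weight bounded in terms of $g$.

A finer invariant of a stable bundle is its holonomy group, studied by Balaji
and Koll\'ar in \cite{BK}. Stability says that this group acts irreducibly on a
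fibre, whereas the group itself determines the decomposition of all the tensor
powers of the bundle into stable summands.

Here we determine, up to scalars, the joint holonomy group of the bundles
above. We first show that $\cw_\lambda(E)$ is stable, for every curve and every
$\lambda$, once the slope of $E$ exceeds an explicit bound (Theorem
\ref{th:stable}). Our main result (Theorem \ref{th:main}) is that if
$\cb_1,\dots,\cb_q$ are distinct bundles taken among these Picard bundles and
the $\cu_x$, then the holonomy group of $\cb_1\oplus\dots\oplus\cb_q$ contains
$SL(\rk\cb_1)\times\dots\times SL(\rk\cb_q)$. Hence
$$S^{\alpha_1}\cb_1\otimes\dots\otimes S^{\alpha_q}\cb_q$$
is stable, for all partitions $\alpha_i$ for which it is non-zero. In
particular all the symmetric and exterior powers of a classical Picard bundle
are stable when $d+n\deg E>n(2g-1)$.

The proofs use the Hecke curves of Narasimhan and Ramanan \cite{NR}. Testing
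the stability of a Picard bundle on them is the idea of \cite{BBGN}. The
comparison in \S 1 between the splitting type on a Hecke curve and the orders
of vanishing of sections is of the same kind as the one in \cite{WW}. For the
holonomy, we observe that the splitting type gives an element of the holonomy
Lie algebra whose rank, after adding a scalar, does not grow with the slope of
$E$. Very few irreducible Lie algebras contain such an element.

\section{Hecke curves}\label{sec:uno}

Let $F$ be a vector bundle of rank $n$ and determinant $\xi$, let $x\in X$, and
let $N$ be a nilpotent endomorphism of rank one of the fibre $F_x$. These
endomorphisms form a single conjugacy class under $SL(F_x)$, so it makes sense
to speak of a general $N$. Choose a local parameter $z$ at $x$ and a local
basis $f_1,\dots,f_n$ of $F$ such that $Nf_1=f_2$ and $Nf_i=0$ for $i\geq 2$.
We extend $N$ to a neighbourhood of $x$ by the same formulae.

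Let $F^-\subset F\subset F^+$ be the bundles which coincide with $F$ away from
$x$ and have local bases
$$(zf_1,f_2,\dots,f_n)\qquad\text{and}\qquad (f_1,z^{-1}f_2,f_3,\dots,f_n)$$
respectively. They depend only on $\ker N$ and $\im N$, and
$F^+/F^-\cong\C_x^{2}$. The bundles $F_t$ lying strictly between $F^-$ and
$F^+$ form a family with determinant $\xi$, parametrized by $t\in\PP^1$. For
$t\neq\infty$ we have, near $x$,
$$F_t=\exp(tN/z)F .$$
We call this family the \emph{Hecke curve} of $(F,x,N)$. If every $F_t$ is
stable, it defines a morphism $\gamma\colon\PP^1\to\cm_\xi$ with
$\gamma(0)=F$, and we say that the curve is \emph{good}.

\begin{lemma}\label{lem:good}
Let $\Sigma\subset\cm_\xi$ be closed of codimension at least $2$. The Hecke
curve of a general triple $(F,x,N)$ is good and does not meet $\Sigma$. The
same holds for any fixed $x$ and general $(F,N)$.
\end{lemma}

\begin{proof}
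The stack of bundles of rank $n$ and determinant $\xi$ is smooth and
irreducible. The Harder--Narasimhan stratum with ranks $n_i$ and degrees $d_i$
has codimension
$$\sum_{i<j}\bigl(n_jd_i-n_id_j+n_in_j(g-1)\bigr)$$
(see \cite{AB}), which is at least $2$ for an unstable stratum. Thus the
bundles which are unstable or belong to $\Sigma$ form a closed substack of
codimension at least $2$.

Fix $x$. The stack of flags $F^-\subset F\subset F^+$ as above is a bundle of
flag varieties over the stack of bundles $F$. It is also a $\PP^1$-bundle over
the stack of pairs $(F^-,F^+)$. The flags for which $F$ is unstable or in
$\Sigma$ have codimension at least $2$, so they project to a proper closed
substack of the stack of pairs. The same argument applies with $x$ varying.
\end{proof}

On a good curve, the pull-back of $\cu$ differs from the family $(F_t)$ by a
line bundle from $\PP^1$. This shifts all the degrees in the splitting of
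$\gamma^*\cu_y$, or of $\gamma^*\cw_\lambda(E)$, by a constant. We shall always
normalize these bundles by computing them with the family $(F_t)$.

\begin{rem}\label{rem:ux}
The bundle $\gamma^*\cu_y$ is trivial for $y\neq x$. The bundle
$\gamma^*\cu_x$ has fibres $F_t/zF_t$, and the inclusions
$zF_t\subset zF^+\subset F^-\subset F_t$ give it a filtration with successive
quotients $\co(1)$, $\co^{n-2}$ and $\co(-1)$. This is its Harder--Narasimhan
filtration, and at $t=0$ it is the flag $\im N\subset\ker N\subset F_x$.
\end{rem}

Now let $\lambda$ be a non-zero partition with at most $n-1$ parts. Then
$V=S^\lambda F_x$ is a non-trivial irreducible $SL(F_x)$-module. Denote by
$N_V$ the action on $V$ of $N\in\fsl(F_x)$, and put
$$v=\dim V,\qquad m=\max\{i : N_V^i\neq0\},\qquad
\iota=\sum_{i\geq1}i\cdot\rk N_V^i .$$
These numbers depend only on $n$ and $\lambda$; the last one is the Dynkin
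index of $V$. We have $v\geq n$ and $1\leq m\leq\iota$.

Let $E$ be a stable bundle of rank $e$, and put
$$\mu=\mu(E)+|\lambda|d/n,\qquad \chi=\mu+1-g .$$
For $F\in\cm_\xi$, the bundle $E\otimes S^\lambda F$ is semistable of slope
$\mu$. From now on we assume that $\mu>2g-2+m$. Then $E\otimes S^\lambda F$ is
globally generated, and $\cw=\cw_\lambda(E)$ is locally free of rank $ev\chi$,
with fibre
$$H=H^0(X,E\otimes S^\lambda F)$$
at $F$. Using the basis $f_i$ and a trivialization of $E$ near $x$, we expand
each $s\in H$ as $\sum_{c\geq0}s_cz^c$ with $s_c\in B=E_x\otimes V$. We write
$N$ also for the operator $1\otimes N_V$ on $B$, and we define
\begin{equation}\label{eq:filtration}
H_j=\{s\in H : N^{c+j+1}s_c=0\ \text{ for all } c\geq 0\},\qquad j\geq0 .
\end{equation}

\begin{propn}\label{prop:split}
On a good Hecke curve, $\gamma^*\cw$ is a direct sum of line bundles $\co(-j)$
with $0\leq j\leq m$, and $\co(-m)$ occurs. Its degree is $-\iota e$, and the
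number of non-trivial summands is
$$\rho=e\sum_{i\geq1}\rk N_V^i\leq \iota e .$$
The sum of the summands of degree at least $-j$ has fibre $H_j$ at $t=0$.
\end{propn}

\begin{proof}
Let $\Lambda_t\subset B((z))$ be the completed stalk of
$E\otimes S^\lambda F_t$ at $x$. For $t\neq\infty$ we have
$\Lambda_t=\exp(tN/z)B[[z]]$.

Choose a basis of $B$ made of Jordan strings $b,Nb,\dots,N^kb$, where
$N^{k+1}b=0$ and $k\leq m$. For each string and each integer $a$, the vectors
\begin{equation}\label{eq:string}
z^ab,\quad z^{a-1}Nb,\quad\dots,\quad z^{a-k}N^kb
\end{equation}
span a subspace $T$ stable under $N/z$. The space $B((z))$ is the topological
direct sum of these subspaces, and $\Lambda_t$ is the sum of its intersections
with them. If $a<0$ then $\Lambda_t\cap T=0$, and if $a\geq k$ then
$\Lambda_t\cap T=T$. If $0\leq a<k$, then $\Lambda_t\cap T$ is the $a$-th
osculating space of the rational normal curve $t\mapsto\exp(tN/z)z^ab$, of
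degree $k$. These osculating spaces form the dual of the bundle of $a$-jets of
$\co_{\PP^1}(k)$, which is $\co(a-k)^{\oplus(a+1)}$.

Let $\Lambda'$ be the closed span of the subspaces $T$ with $a\geq k$. It
contains $z^mB[[z]]$ and is contained in every $\Lambda_t$. Since
$H^1(X,E\otimes S^\lambda F(-mx))=0$, the map
$H^0(X,E\otimes S^\lambda F_t)\to\Lambda_t/\Lambda'$ is surjective. Its kernel
$H'$ does not depend on $t$. We obtain an exact sequence
$$0\to H'\otimes\co\to\gamma^*\cw\to
\bigoplus_{\text{strings}}\ \bigoplus_{0\leq a<k}\co(a-k)^{\oplus(a+1)}\to0,$$
which splits because $H^1(\PP^1,\co(k-a))=0$. On a string the operator $N^i$
has rank $k+1-i$ for $1\le i\le k$. Putting $i=k-a$ gives the formulae for the
degree and for $\rho$.

Finally, the vector $z^cN^ib$ with $c\geq0$ occurs in (\ref{eq:string}) for
$a=c+i$. The inequality $a-k\geq-j$ is equivalent to $N^{c+j+1}(N^ib)=0$. This
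proves the last assertion.
\end{proof}

For a subspace $Z\subset H$, define its \emph{weight} at $(x,N)$ by
$$w(Z)=\sum_{j\geq0}\dim\bigl(Z/Z\cap H_j\bigr).$$
Thus $w(H)=\iota e$. Let $Z_c\subset B$ be the space of coefficients $s_c$ of
the sections $s\in Z$ which vanish to order at least $c$ at $x$.

\begin{cor}\label{cor:weight}
We have
\begin{equation}\label{eq:weight}
w(Z)\geq\sum_{i=1}^m\ \sum_{c=0}^{i-1}\rk\bigl(N^i|_{Z_c}\bigr).
\end{equation}
If the Hecke curve is good and $\cs\subset\gamma^*\cw$ is a subbundle with
fibre $Z$ at $t=0$, then $\deg\cs\leq-w(Z)$.
\end{cor}

\begin{proof}
By (\ref{eq:filtration}) we have $(Z\cap H_j)_c\subset Z_c\cap\ker N^{c+j+1}$.
Hence $\dim(Z/Z\cap H_j)\geq\sum_c\rk(N^{c+j+1}|_{Z_c})$, and summing over $j$
gives (\ref{eq:weight}).

Let $\cs_j$ be the intersection of $\cs$ with the sum of the summands of degree
at least $-j$, and put $\cs_{-1}=0$. Then $\cs_j/\cs_{j-1}$ embeds in a direct
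sum of copies of $\co(-j)$. Therefore
$$\deg\cs\leq-\sum_{j\geq0}j\cdot\rk(\cs_j/\cs_{j-1})
=-\sum_{j\geq0}\rk(\cs/\cs_j).$$
By semicontinuity of the rank of a map of vector bundles,
$\rk(\cs/\cs_j)\geq\dim(Z/Z\cap H_j)$.
\end{proof}

\section{Stability of Picard bundles}\label{sec:dos}

We keep the notation of \S 1. We say that the pair $(\lambda,E)$ is
\emph{admissible} if
\begin{equation}\label{eq:bound}
\chi>\iota e\,(gv+16\iota),
\end{equation}
or if $\lambda=(1)$, $e=1$ and $\mu>2g-1$. We refer to the second possibility
as the \emph{classical case}; there $m=\iota=\rho=1$. In both cases
$\mu>2g-2+m$. The right-hand side of (\ref{eq:bound}) does not involve the
degree of $E$, so any pair becomes admissible after tensoring $E$ with a line
bundle of large degree.

\begin{thm}\label{th:stable}
If $(\lambda,E)$ is admissible, then $\cw_\lambda(E)$ is stable.
\end{thm}

The proof rests on an inequality for the weight, which we deduce from the
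following lemma on representations.

\begin{lemma}\label{lem:rank}
Let $V$ be a non-trivial irreducible $SL_n$-module of dimension $v$, let $A$ be
a finite-dimensional vector space, and let $S\subset A\otimes V$ be a subspace.
For $1\leq i\leq m$ and a general nilpotent $N\in\fsl_n$ of rank one,
$$v\cdot\rk\bigl(N^i|_S\bigr)\geq\rk N_V^i\cdot\dim S .$$
If equality holds, then $S=A'\otimes V$ for a subspace $A'\subset A$.
\end{lemma}

\begin{proof}
Choose a Hermitian product on $A$ and an $SU(n)$-invariant one on $V$. Fix one
nilpotent $N_0$ of rank one. For $k\in SU(n)$, let $\Pi_k$ be the orthogonal
projection of $V$ whose kernel is the kernel of $(kN_0k^{-1})_V^i$. We let it
act on $A\otimes V$, and we denote by $Q$ the orthogonal projection onto $S$.
The eigenvalues of $Q\Pi_kQ$ lie in $[0,1]$. So for general $N$ and every $k$,
\begin{equation}\label{eq:trace}
\rk\bigl(N^i|_S\bigr)\geq\rk(\Pi_kQ)=\rk(Q\Pi_kQ)\geq\tr(Q\Pi_kQ).
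\end{equation}
By Schur's lemma the average of $\Pi_k$ over $SU(n)$ is the scalar
$(\rk N_V^i)/v$. Averaging (\ref{eq:trace}) gives the inequality.

Suppose that equality holds. By continuity, (\ref{eq:trace}) consists of
equalities for every $k$, so $Q\Pi_kQ$ is idempotent. The operator
$D=(1-Q)\Pi_kQ$ then satisfies $D^*D=Q\Pi_kQ-(Q\Pi_kQ)^2=0$. Hence $S$ is
stable under the unital algebra ${\mathcal A}\subset\End V$ generated by the
$\Pi_k$. It remains to show that ${\mathcal A}=\End V$.

The algebra $\mathcal A$ is closed under adjoints, hence semisimple, and it is
normalized by $SU(n)$. Its finitely many central idempotents are fixed by this
connected group, so they are scalars. Thus $\mathcal A$ is a matrix algebra,
and $\End V={\mathcal A}\otimes{\mathcal A}'$ as $SU(n)$-modules, where the
commutant ${\mathcal A}'$ is also a matrix algebra. Since $N_V^i$ is nilpotent
and non-zero, ${\mathcal A}\neq\C$. Assume that ${\mathcal A}'\neq\C$. By
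Schur's lemma $\fsl_n$ acts non-trivially on both factors. Derivations of a
matrix algebra are inner, so both factors contain the adjoint representation
as well as the trivial one. Then $\End V$ has two independent invariants, which
contradicts the irreducibility of $V$.
\end{proof}

\begin{propn}\label{prop:weight}
Let $(\lambda,E)$ be admissible, let $F\in\cm_\xi$ and let
$0\neq Z\subsetneq H$. For general $x$ and general $N$,
$$\frac{w(Z)}{\dim Z}>\frac{w(H)}{\dim H}=\frac{\iota}{v\chi}.$$
\end{propn}

\begin{proof}
In the classical case, $Z_0\neq0$ for general $x$, and a general $N$ does not
vanish on $Z_0$. So $w(Z)=1=w(H)$ and the result follows. We may therefore
assume (\ref{eq:bound}).

For general $x$ we have $Z_{c+1}\subset Z_c$ for all $c$. Indeed, over a dense
open subset of $X$, the sections in $Z$ vanishing to order at least $c+1$ at a
variable point $y$ form a subbundle of $Z\otimes\co_X$. A local section of this
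subbundle has the form $s_y=(z-z(y))^{c+1}b(y)+\cdots$. Its derivative with
respect to $z(y)$ at $y=x$ is an element of $Z$ with expansion
$-(c+1)z^cb(x)+\cdots$.

Put $r_c=\dim Z_c$ and $r=r_{m-1}\leq ev$. The sequence $r_c$ is
non-increasing, and $r_c=0$ for $c>\mu$ because $E\otimes S^\lambda F$ is
semistable. Hence
\begin{equation}\label{eq:dim}
\dim Z=\sum_cr_c\leq(\mu+1)r+m(r_0-r)=(\chi+g)r+m(r_0-r).
\end{equation}
By Lemma \ref{lem:rank} the integer
$\varepsilon=v\cdot\rk(N|_{Z_0})-r_0\cdot\rk N_V$ is non-negative. Applying the
lemma to the other terms of (\ref{eq:weight}), we get
\begin{equation}\label{eq:lower}
v\,w(Z)\geq\sum_{i=1}^m\rk N_V^i\,\sum_{c=0}^{i-1}r_c+\varepsilon
\geq\iota r+(r_0-r)+\varepsilon .
\end{equation}
From (\ref{eq:dim}) and (\ref{eq:lower}) it follows that
$$\chi v\,w(Z)-\iota\dim Z\geq(\chi-\iota m)(r_0-r)+\chi\varepsilon-\iota gr.$$
By (\ref{eq:bound}) we have $\chi-\iota m>\iota gev\geq\iota gr$. So the
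right-hand side is positive, as required, unless $r_0=r$ and $\varepsilon=0$.

Suppose that $r_0=r$ and $\varepsilon=0$. By (\ref{eq:lower}) it is enough to
prove that $\dim Z<\chi r$. The subbundle of $E\otimes S^\lambda F$ generically
generated by $Z$ has fibre $Z_0$ at a general point. By the case of equality in
Lemma \ref{lem:rank}, it is $E'\otimes S^\lambda F$ for a subbundle
$E'\subset E$ of rank $r/v$. If $E'=E$, then $\dim Z<\dim H=\chi r$.

If $E'\neq E$, the stability of $E$ shows that $E'\otimes S^\lambda F$ has a
filtration whose quotients $R$ are semistable of slope less than $\mu$. Each of
them satisfies
$$h^0(R)\leq\rk R\cdot\max\{\mu(R)+1-g,\ g\}<\chi\cdot\rk R .$$
Here the first inequality is Riemann--Roch if $\mu(R)>2g-2$. Otherwise it
follows by twisting $R$ with an effective divisor so that its slope lies in
$(2g-2,2g-1]$. Therefore $\dim Z\leq h^0(E'\otimes S^\lambda F)<\chi r$.
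\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stable}]
Let $\cs\subset\cw$ be a saturated subsheaf with $0<\rk\cs<\rk\cw$. It is a
subbundle outside a closed set $\Sigma$ of codimension at least $2$. Choose $F$
general, let $Z$ be the fibre of $\cs$ at $F$, and then choose $x$ and $N$
general. By Lemma \ref{lem:good} the Hecke curve $\gamma$ is good and avoids
$\Sigma$. Corollary \ref{cor:weight} and Proposition \ref{prop:weight} give
$$\frac{\deg\gamma^*\cs}{\rk\cs}\leq-\frac{w(Z)}{\dim Z}<
-\frac{w(H)}{\dim H}=\frac{\deg\gamma^*\cw}{\rk\cw}.$$
The class $c_1(\cs)/\rk\cs-c_1(\cw)/\rk\cw$ is a rational multiple of $\Theta$.
Its degree on $\gamma$ is negative, so it is a negative multiple.
\end{proof}

\begin{rem}\label{rem:uxstable}
The same argument recovers the stability of $\cu_x$ (see \cite{LN}) for all
$g\geq2$. If $0\neq Z\subsetneq F_x$, then a general $N$ satisfies
$\im N\not\subset Z$ and $Z\not\subset\ker N$. By Remark \ref{rem:ux}, a
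subbundle of $\gamma^*\cu_x$ with fibre $Z$ at $t=0$ meets $\co(1)$ in zero and
maps non-trivially to $\co(-1)$. Its degree is therefore negative, while
$\deg\gamma^*\cu_x=0$.
\end{rem}

\section{Holonomy groups of Picard bundles}\label{sec:tres}

We first collect the facts about holonomy that we need; an algebraic treatment
is given in \cite{BK}.

Let $\cb_1,\dots,\cb_q$ be stable bundles on $\cm_\xi$, and fix a K\"ahler form
in the class $\Theta$. By the theorem of Uhlenbeck and Yau \cite{UY}, each
$\cb_i$ carries a Hermitian--Einstein metric. Let $K$ be the closure of the
holonomy group of the Chern connection of $\cb=\bigoplus\cb_i$ at a point $F$.
It is compact, and it is connected because $\cm_\xi$ is simply connected. By
the \emph{holonomy group} of $\cb$ we mean the connected reductive group
$$G=K^{\C}\subset\prod_iGL(\cb_{i,F}).$$
We denote its Lie algebra by $\fg$. The groups at different points are
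conjugate under parallel transport, so we are free to take $F$ general. Since
the curvature has type $(1,1)$, the structure group of $\cb$ reduces
holomorphically to $G$.

A $G$-invariant subspace of the fibre of an associated bundle defines a
parallel subbundle, which is a holomorphic direct summand. In particular $G$
acts irreducibly on each $\cb_{i,F}$. Conversely, the bundle associated with an
irreducible representation of $\prod_iGL(\cb_{i,F})$ is Hermitian--Einstein. By
the theorem of Kobayashi and L\"ubke it is a direct sum of parallel stable
subbundles (see \cite{Ko}, Chapter V). So it is stable if $G$ acts irreducibly
on its fibre.

\begin{lemma}\label{lem:element}
Let $\gamma\colon\PP^1\to\cm_\xi$ be a morphism with $\gamma(0)=F$. There is a
self-adjoint element $h\in\fg$, with integer eigenvalues, such that for every
integer $a$ the eigenspaces with eigenvalue at least $a$ span the fibre at $0$
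of the sum of the summands of $\gamma^*\cb$ of degree at least $a$.
\end{lemma}

\begin{proof}
By Grothendieck's theorem \cite{Gr}, a holomorphic principal bundle on $\PP^1$
with connected reductive structure group reduces to a maximal torus. It is
therefore induced from $\co(1)$ by a cocharacter. The derivative $h'$ of this
cocharacter has all the required properties, except perhaps that of being
self-adjoint. It is conjugate under $G$ to a self-adjoint element $h_0$. The
stabilizer $P\subset G$ of the filtration defined by $h_0$ is parabolic, so
$G=KP$. Hence $h'$ defines the same filtration as $h=kh_0k^{-1}$ for some
$k\in K$.
\end{proof}

\begin{propn}\label{prop:holu}
The holonomy group of $\cu_x$ contains $SL(F_x)$.
\end{propn}

\begin{proof}
Take $F$ general, and apply Lemma \ref{lem:element} to the good Hecke curves of
the triples $(F,x,N)$. By Remark \ref{rem:ux}, the space $\fg+\C$ contains the
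difference of the orthogonal projections onto the lines $\im N$ and
$(\ker N)^\perp$. By Lemma \ref{lem:good} these pairs are dense among all pairs
of orthogonal lines. So the differences span $\fsl(F_x)$, and taking
commutators gives $\fg\supset\fsl(F_x)$.
\end{proof}

Irreducible groups containing an element with an eigenspace of small
codimension are known to be very restricted (see \cite{Ka}, Chapter 1, and
\cite{GS}). In the next proof we give directly the simple arguments of this
type that we need.

\begin{propn}\label{prop:holw}
If $(\lambda,E)$ is admissible, then the holonomy group of $\cw_\lambda(E)$
contains $SL(H)$.
\end{propn}

\begin{proof}
Take $F$ general. We add the scalars to $\fg$, which does not change its
derived algebra. By Theorem \ref{th:stable}, $\fg$ acts irreducibly on $H$. By
Lemma \ref{lem:element} and Proposition \ref{prop:split}, every good Hecke
curve through $F$ gives a semisimple element $h\in\fg$ of rank $\rho\geq1$,
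with non-positive eigenvalues, whose eigenspaces split the filtration $H_j$.

1) Suppose that we are in the classical case.

Then $H=H_0\oplus L$, where $L$ is a line and $h$ acts by $0$ on $H_0$ and by
$-1$ on $L$. The eigenspace decomposition of $\fg$ under
$\operatorname{ad}h$ is $\fg_-\oplus\fg_0\oplus\fg_+$, with
$\fg_+\subset\Hom(L,H_0)$ and $\fg_-\subset\Hom(H_0,L)$. The submodule
generated by $L$ is $L+\fg_+L$, so irreducibility gives $\fg_+=\Hom(L,H_0)$.
The dual module gives $\fg_-=\Hom(H_0,L)$. These two spaces generate
$\fsl(H)$.

2) Suppose that (\ref{eq:bound}) holds.

Since $v\geq2$ and $\rho\leq\iota e$, we have
\begin{equation}\label{eq:large}
\dim H=ev\chi>32\rho^2 .
\end{equation}
In particular $h$ is not a scalar.

We claim that the derived algebra of $\fg$ is simple. Let
$\fg^{(1)},\dots,\fg^{(p)}$ be its simple factors. Then
$H=H^{(1)}\otimes\dots\otimes H^{(p)}$, where $H^{(i)}$ is a non-trivial
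irreducible $\fg^{(i)}$-module. If $h$ has a non-zero component in
$\fg^{(i)}$, then each eigenspace of $h$ has codimension at least
$\dim H/\dim H^{(i)}$. Hence
$$\dim H^{(i)}\geq\dim H/\rho>(\dim H)^{1/2}.$$
At most one factor is so large, say the first. Thus, for every good Hecke curve
through $F$, each $H_j$ is the tensor product of a subspace of $H^{(1)}$ with
$H^{(2)}\otimes\dots\otimes H^{(p)}$. If $p\geq2$, the tensor product $Z$ of
$H^{(1)}$ with a line in $H^{(2)}\otimes\dots\otimes H^{(p)}$ is a proper
subspace satisfying $w(Z)/\dim Z=w(H)/\dim H$ for all these curves. This
contradicts Proposition \ref{prop:weight}, and the claim follows.

Let $l$ be the rank of the simple algebra $\fg^{(1)}$, and choose a Cartan
subalgebra of $\fg$ containing $h$. There is a root $\alpha$ with
$\alpha(h)\neq0$. Since $h-s_\alpha(h)=\alpha(h)\alpha^\vee$ and $s_\alpha(h)$
is conjugate to $h$, the coroot $\alpha^\vee$ has rank at most $2\rho$ on $H$.
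The Cartan subalgebra of $\fg^{(1)}$ has a basis made of $l$ Weyl conjugates of
$\alpha^\vee$, and every non-zero weight is non-zero on one of them. So $H$ has
at most $2\rho l$ non-zero weights, counted with multiplicity. The zero weight
space is spanned by the images of the weight spaces of the simple roots under
the corresponding lowering operators, so its dimension is also at most
$2\rho l$. Therefore $\dim H\leq4\rho l$, and (\ref{eq:large}) gives $l>8\rho$.

It follows that $l\geq9$, so that $\fg^{(1)}$ is of classical type, and that
the Weyl orbit of each weight of $H$ has at most $2\rho l<l(l-1)/2$ elements.
Write the weights in the usual coordinates $\epsilon_i$. In type $A_l$, an
orbit has at least $\binom{l+1}{2}$ elements unless $l$ of the $l+1$
coordinates are equal. In types $B_l$, $C_l$ and $D_l$, a weight with $j\geq2$
non-zero coordinates has at least $2^{j-1}\binom{l}{j}\geq l(l-1)/2$
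conjugates. So every weight of $H$ is a multiple of some $\epsilon_i$.

After passing to the dual if necessary, the highest weight is $k\epsilon_1$
with $k\geq1$. If $k\geq2$, then $(k-1)\epsilon_1+\epsilon_2$ would be a
weight, which we have excluded. Hence $H$ is the standard representation or its
dual. In the orthogonal and symplectic cases, the largest and the smallest
eigenvalue of $h$ would have the same multiplicity. But the largest has
multiplicity $\dim H-\rho>\rho$, and the smallest has multiplicity at most
$\rho$. We conclude that $\fg^{(1)}=\fsl(H)$.
\end{proof}

From now on we fix admissible pairs $(\lambda_1,E_1),\dots,(\lambda_s,E_s)$,
no two of which have equal partitions and isomorphic bundles, and distinct
points $x_1,\dots,x_u$ of $X$. We let $\cb_1,\dots,\cb_q$, with $q=s+u$, be the
list
\begin{equation}\label{eq:list}
\cw_{\lambda_1}(E_1),\ \dots,\ \cw_{\lambda_s}(E_s),\quad
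\cu_{x_1},\ \dots,\ \cu_{x_u}.
\end{equation}

\begin{propn}\label{prop:distinct}
If $i\neq j$, there is no line bundle ${\mathcal L}$ on $\cm_\xi$ such that
$\cb_i$ is isomorphic to $\cb_j\otimes{\mathcal L}$ or to
$\cb_j^\vee\otimes{\mathcal L}$.
\end{propn}

\begin{proof}
For two bundles $\cu_x$ and $\cu_y$ this follows from Remark \ref{rem:ux}. A
Picard bundle and a bundle $\cu_x$ have different ranks, since $ev\chi>n$. So
consider two Picard bundles $\cw=\cw_\lambda(E)$ and $\cw'=\cw_{\lambda'}(E')$.
We mark with a prime the objects attached to the second.

We have $\dim H>2\rho$, by (\ref{eq:large}) or, in the classical case, because
$\dim H=n\chi>2$. So on a good Hecke curve the summands of $\cw$ do not all
have the same degree, and more than half of them have the largest degree. The
same holds for $\cw'$. This rules out $\cw\cong\cw'^\vee\otimes{\mathcal L}$.

Suppose that $\cw\cong\cw'\otimes{\mathcal L}$. Comparing the splitting types
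gives $m=m'$. At a general $F$ we obtain an isomorphism $\varphi\colon H\to H'$
which, for general $(x,N)$, carries
$$H_{m-1}=\{s\in H : N^ms(x)=0\}$$
onto $H'_{m-1}$. The intersection of the kernels of the $N_V^m$, as $N$ varies,
is a proper invariant subspace of $V$, hence zero. So $\varphi$ matches the
sections vanishing at a general point $x$. Both bundles are globally generated,
and therefore $\varphi$ is induced by an isomorphism
$$\varphi\colon E\otimes S^\lambda F\longrightarrow E'\otimes S^{\lambda'}F .$$
For general $x$, the map $\varphi_x$ carries $E_x\otimes\ker N_V^m$ onto
$E'_x\otimes\ker N_{V'}^m$ for general $N$, and by continuity for all $N$. In
particular $(\rk N_V^m)/v=(\rk N_{V'}^m)/v'$. Call this number $\kappa$.

The matrix entries of $\varphi_x$ with respect to bases of $E_x$ and $E'_x$
belong to the $SL(F_x)$-module
$$\Psi=\{\psi\in\Hom(V,V') : \psi(\ker N_V^m)\subset\ker N_{V'}^m
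\ \text{ for all } N\}.$$
Let $0\neq\psi\in\Psi$ have kernel $S$ and image $S'$. It induces a surjection
from $V/(S+\ker N_V^m)$ onto $S'/(S'\cap\ker N_{V'}^m)$. So Lemma
\ref{lem:rank} gives, for general $N$,
$$\kappa\dim S'\leq\rk\bigl(N_{V'}^m|_{S'}\bigr)\leq
\rk N_V^m-\rk\bigl(N_V^m|_S\bigr)\leq\kappa(v-\dim S)=\kappa\dim S'.$$
By the case of equality in that lemma, $S=0$ and $S'=V'$. Thus every non-zero
element of $\Psi$ is invertible, and hence $\dim\Psi=1$. The group $SL(F_x)$
acts trivially on this line, so $V\cong V'$. Therefore $\lambda=\lambda'$ and
$\Psi$ consists of the scalars. It follows that $\varphi$ is the tensor product
of an isomorphism $E\to E'$ with the identity of $S^\lambda F$, contrary to the
choice of the pairs.
\end{proof}

We can now prove the main result. The passage from the factors to the product
is the Goursat--Kolchin--Ribet argument, as in \cite{Ka}, \S 1.8.

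\begin{thm}\label{th:main}
Let $\cb_1,\dots,\cb_q$ be the bundles {\rm(\ref{eq:list})}. The holonomy group
of $\cb_1\oplus\dots\oplus\cb_q$ contains $\prod_iSL(\cb_{i,F})$. Consequently
the bundle on $\cm_\xi$ associated with any irreducible rational representation
of $\prod_iGL(\cb_{i,F})$ is stable. In particular
$$S^{\alpha_1}\cb_1\otimes\dots\otimes S^{\alpha_q}\cb_q$$
is stable whenever each partition $\alpha_i$ has at most $\rk\cb_i$ parts.
\end{thm}

\begin{proof}
The bundles $\cb_i$ are stable by Theorem \ref{th:stable} and Remark
\ref{rem:uxstable}. By Propositions \ref{prop:holu} and \ref{prop:holw}, the
semisimple algebra $[\fg,\fg]$ maps onto each simple algebra
$\fsl(\cb_{i,F})$. Each of these projections is an isomorphism on one simple
factor of $[\fg,\fg]$ and vanishes on the others.

Suppose that the same factor corresponds to two indices $i\neq j$. The
resulting isomorphism $\fsl(\cb_{i,F})\to\fsl(\cb_{j,F})$ is induced by a
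linear isomorphism from $\cb_{i,F}$ to $\cb_{j,F}$ or to $\cb_{j,F}^\vee$. The
centre of $\fg$ acts by scalars on each fibre and $G$ is connected, so the line
spanned by this linear isomorphism is $G$-invariant. It defines a parallel line
subbundle of ${\mathcal H}om(\cb_i,\cb_j)$ or of
${\mathcal H}om(\cb_i,\cb_j^\vee)$, whose non-zero elements are isomorphisms.
This contradicts Proposition \ref{prop:distinct}.

Hence $[\fg,\fg]=\bigoplus_i\fsl(\cb_{i,F})$. An irreducible rational
representation of $\prod_iGL(\cb_{i,F})$ remains irreducible under
$\prod_iSL(\cb_{i,F})$, hence under $G$. So the associated bundle is stable.
\end{proof}

\begin{cor}\label{cor:end}
If $(\lambda,E)$ is admissible, then every endomorphism of
$\cw_\lambda(E)^{\otimes k}$ is a linear combination of permutations of the
factors.
\end{cor}

\begin{proof}
A holomorphic endomorphism of a Hermitian--Einstein bundle is parallel (see
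\cite{Ko}), so it commutes with $SL(H)$. The assertion is now Schur--Weyl
duality.
\end{proof}

For $k=1$ and the classical Picard bundle, this is the simplicity theorem of
\cite{BGP}.

\begin{rem}
We do not claim that the bound (\ref{eq:bound}) is optimal. Since it excludes
small slopes, our results do not answer the question of Wang and Wen \cite{WW}
on untwisted cohomology sheaves of arbitrary highest weight. The method needs
rational curves, so it does not apply to Prym varieties. Nor does it settle
Beauville's conjecture \cite{Be} on direct images under a covering, whose known
cases are used in \cite{BGP} and which is proved for general coverings in
\cite{CLV}.
\end{rem}

\begin{thebibliography}{BBGN}

\bibitem[AB]{AB} M.~F.~Atiyah and R.~Bott, \emph{The Yang--Mills equations over
Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523--615.

\bibitem[BK]{BK} V.~Balaji and J.~Koll\'ar, \emph{Holonomy groups of stable
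vector bundles}, Publ. Res. Inst. Math. Sci. 44 (2008), 183--211.

\bibitem[Be]{Be} A.~Beauville, \emph{On the stability of the direct image of a
generic vector bundle}, preprint (2000).

\bibitem[BBGN]{BBGN} I.~Biswas, L.~Brambila-Paz, T.~L.~G\'omez and
P.~E.~Newstead, \emph{Stability of the Picard bundle}, Bull. London Math. Soc.
34 (2002), 561--568.

\bibitem[BBN]{BBN} I.~Biswas, L.~Brambila-Paz and P.~E.~Newstead,
\emph{Stability and deformations of generalised Picard sheaves},
arXiv:1812.09732.

\bibitem[BGP]{BGP} L.~Brambila-Paz, E.~G\'omez-Gonz\'alez and F.~Pioli,
\emph{On Picard bundles over Prym varieties}, arXiv:math/0008054.

\bibitem[CLV]{CLV} I.~Coskun, E.~Larson and I.~Vogt, \emph{Generic Beauville's
conjecture}, arXiv:2307.04730.

\bibitem[EL]{EL} L.~Ein and R.~Lazarsfeld, \emph{Stability and restrictions of
Picard bundles, with an application to the normal bundles of elliptic curves},
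in: Complex projective geometry, London Math. Soc. Lecture Note Ser. 179
(1992), 149--156.

\bibitem[Gr]{Gr} A.~Grothendieck, \emph{Sur la classification des fibr\'es
holomorphes sur la sph\`ere de Riemann}, Amer. J. Math. 79 (1957), 121--138.

\bibitem[GS]{GS} R.~M.~Guralnick and J.~Saxl, \emph{Generation of finite almost
simple groups by conjugates}, J. Algebra 268 (2003), 519--571.

\bibitem[Ka]{Ka} N.~M.~Katz, \emph{Exponential sums and differential
equations}, Ann. of Math. Studies 124, Princeton Univ. Press, 1990.

\bibitem[Ke]{Ke} G.~R.~Kempf, \emph{Rank $g$ Picard bundles are stable}, Amer.
J. Math. 112 (1990), 397--401.

\bibitem[Ko]{Ko} S.~Kobayashi, \emph{Differential geometry of complex vector
bundles}, Princeton Univ. Press, 1987.

\bibitem[LN]{LN} H.~Lange and P.~E.~Newstead, \emph{On Poincar\'e bundles of
vector bundles on curves}, Manuscripta Math. 117 (2005), 173--181.

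\bibitem[Li]{Li} Y.~Li, \emph{Spectral curves, theta divisors and Picard
bundles}, Internat. J. Math. 2 (1991), 525--550.

\bibitem[NR]{NR} M.~S.~Narasimhan and S.~Ramanan, \emph{Geometry of Hecke
cycles I}, in: C.~P.~Ramanujam, a tribute, Springer, 1978, 291--345.

\bibitem[Ra]{Ra} S.~Ramanan, \emph{The moduli spaces of vector bundles over an
algebraic curve}, Math. Ann. 200 (1973), 69--84.

\bibitem[UY]{UY} K.~Uhlenbeck and S.-T.~Yau, \emph{On the existence of
Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl.
Math. 39 (1986), S257--S293.

\bibitem[WW]{WW} J.~Wang and X.~Wen, \emph{Stability of representation
cohomology sheaves on moduli spaces of bundles}, arXiv:2610.01481.

\end{thebibliography}

\end{document}
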